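\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dm}{\,\mathrm{d}\bar\mu}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\IS}{\int_{S^2}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uL}{\underline{L}}

\title[The geometric center of mass of light cones]{The geometric center of mass and angular momentum of light cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\"oncke and Wolff have foliated asymptotically Schwarzschildean light cones by spheres of constant spacetime mean curvature and have conjectured that this foliation gives rise to a center of mass at null infinity. We settle this question. In vacuum, the barycenters of their spheres converge to the Hamiltonian center of mass. In the presence of matter, they need not converge.
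For radiating light cones, we compute the limit of the barycenters. It contains the correction terms of Chen, Wang, and Yau, but it is not supertranslation invariant, even in the Schwarzschild spacetime. We remove this defect by a local change of the curvature condition. The resulting foliation defines a center of mass and an angular momentum at null infinity that are free of the supertranslation ambiguity.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\mathcal M,g)$ be a four-dimensional spacetime with Einstein tensor $G$ and let $\N\subset\mathcal M$ be an outgoing null hypersurface that extends to future null infinity. Such a light cone describes an isolated system at an instant of retarded time. The energy and the angular momentum that the system has not yet radiated away, as well as its center of mass, are recorded in the asymptotic geometry of $\N$.

We identify $\N$ with $(r_0,\infty)\times S^2$ in such a way that $L=\partial_r$ is a future-directed null generator and that the metric induced on $S_r=\{r\}\times S^2$ is $r^2\,h$, where $h=h(r)$ has the same area element $\dd\bar\mu$ as the round metric $\bar\gamma$ of $S^2\subset\mathbb R^3$. We define $\kappa$ by $D_LL=\kappa\,L$. A cross-section is the graph $\Sigma=\{r=\omega\}$ of a function $\omega$ on $S^2$. We denote its area element by $\dd\mu$, its mean curvature vector by $H$, and its null normal with $g(L,\uL)=-2$ by $\uL$. The second fundamental form $\chi$ of $\Sigma$ in direction $L$ has trace $\theta=2/r$ and traceless part $\hat\chi$. The connection form of the normal bundle is $\zeta=-\frac12\,g(DL,\uL)$. When no cross-section is named, these quantities are those of $S_r$. Differential operators and inner products without a subscript refer to $\bar\gamma$.

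We say that $\N$ is asymptotically flat if there are a traceless symmetric tensor $\sigma$, the shear, and a function $M$, the mass aspect, on $S^2$ such that, with $Y=\dv\sigma$,
\begin{equation}\label{af}
\begin{aligned}
h&=\bar\gamma+r^{-1}\,\sigma+O_2(r^{-2}), &\qquad \zeta&=\tfrac12\,r^{-1}\,Y+O_1(r^{-2}),\\
\kappa&=O_1(r^{-3}), &\qquad \tfrac14\,r^2\,g(H,H)&=1-r^{-1}\,(2\,M-\tfrac12\,\dv Y)+O_1(r^{-2}).
\end{aligned}
\end{equation}
Here, $O_j(r^{-p})$ stands for a smooth tensor whose derivatives of order at most $j$ with respect to $r\,\partial_r$ and $\nabla$ are $O(r^{-p})$. The light cones of a vacuum spacetime in Bondi-Sachs coordinates have this form; see Appendix \ref{hamiltonian appendix}. The energy and the linear momentum of H.~Bondi, M.~van der Burg, and A.~Metzner \cite{Bondi} and R.~Sachs \cite{Sachs} are
\[
m=\frac1{4\,\pi}\IS M\dm\qquad\text{and}\qquad P=\frac1{4\,\pi}\IS x\,M\dm .
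\]
If $m>|P|$, then $P=0$ for exactly one of the round metrics conformal to $\bar\gamma$; cf.~\cite{MarsSoria}. This rest frame determines $r$ and, up to a rotation, $x$. \emph{Throughout, we assume that $\N$ is asymptotically flat with $P=0$ and $m>0$.}

Let $(*Z)_A=\epsilon_{AB}\,Z^B$, $X^\ell=\nabla x^\ell$, and $\Omega^\ell=*X^\ell$, where $\ell=1,\,2,\,3$. The Hamiltonian center of mass and angular momentum of $\N$ are given by
\begin{align}
C^\ell&=\frac1{8\,\pi\,m}\,\lim_{r\to\infty}\bigg(\int_{S_r}\zeta(X^\ell)\dmu+\frac18\IS x^\ell\,|\sigma|^2\dm\bigg),\label{ham C}\\
J^\ell&=\frac1{8\,\pi}\,\lim_{r\to\infty}\int_{S_r}\zeta(\Omega^\ell)\dmu\label{ham J}
\end{align}
whenever these limits exist. In vacuum, they are the charges of T.~Dray and M.~Streubel \cite{DrayStreubel}. They suffer from the supertranslation ambiguity, which R.~Penrose discusses in his list of problems \cite{Penrose}: deforming the cut along which $\N$ meets null infinity changes $C$ and $J$, even if no radiation crosses the deformed region and the deformation involves no translation.

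P.-N.~Chen, M.-T.~Wang, and S.-T.~Yau \cite{CWY} have used isometric embeddings into Minkowski space to define quasi-local charges. J.~Keller, Y.-K.~Wang, and S.-T.~Yau \cite{KWY} have computed their limits at null infinity, and it is shown in \cite{CWWY,CKWWY} that these limits overcome the ambiguity. To describe them, let
\[
\D v=\Delta v+2\,v\qquad\text{and}\qquad \E v=\nabla^2v-\tfrac12\,\Delta v\,\bar\gamma .
\]
There are unique functions $c,\,\uc,\,\psi$ orthogonal to the constants and to the first spherical harmonics with
\begin{equation}\label{potentials}
\sigma=\E c+*\E\uc\qquad\text{and}\qquad \D\psi=M-m .
\end{equation}
Here, $*$ acts on the first index. We abbreviate $\ua=\D\uc$. In our normalization, the Chen-Wang-Yau charges are
\begin{align}
C_{CWY}^\ell&=C^\ell+\frac1{8\,\pi\,m}\IS\Big[M\,(x^\ell\,c+X^\ell c-2\,\Omega^\ell\uc)-\frac1{16}\,x^\ell\,|\nabla\ua|^2\Big]\dm,\label{cwy C}\\
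J_{CWY}^\ell&=J^\ell+\frac1{8\,\pi}\IS M\,\Omega^\ell c\dm.\label{cwy J}
\end{align}
A different remedy, based on a preferred family of cuts, has been proposed by O.~Moreschi \cite{Moreschi}.

At spatial infinity, there is a purely geometric approach to the center of mass. G.~Huisken and S.-T.~Yau \cite{HuiskenYau} define it as the limit of the barycenters of a foliation by constant mean curvature spheres. Under symmetry assumptions, this limit equals the Hamiltonian center of mass; see the work of L.-H.~Huang \cite{Huang}, of C.~Nerz \cite{Nerz}, and of M.~Eichmair and T.~Koerber \cite{EKcmc}. C.~Cederbaum and A.~Sakovich \cite{CS} replace the mean curvature by the spacetime mean curvature $g(H,H)$. The first construction of this kind on light cones is due to K.~Kr\"oncke and M.~Wolff.

\begin{thm}[{\cite[Main Theorem]{KW1}}]\label{kw thm}
Let $\N$ be asymptotically Schwarzschildean with mass $m>0$ in the sense of \cite[Definition 2.10]{KW1}. The end of $\N$ is foliated by cross-sections on which $g(H,H)$ is constant. This foliation is unique within an a priori class of surfaces.
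\end{thm}

The light cones in Theorem \ref{kw thm} satisfy \eqref{af} with $\sigma=0$ and $M=m$; see Remark \ref{kw remark}. Kr\"oncke and Wolff conjecture that their foliation can be used to define a center of mass; see \cite[\S1 and \S6]{KW1}. They enlarge the uniqueness class in \cite{KW2}, where the study of the center of mass is left to future work. To our knowledge, it has not been known whether the barycenters of the leaves converge, how a limit would relate to \eqref{ham C} or \eqref{cwy C}, or whether any foliation yields charges that are supertranslation invariant. We answer these three questions.

\subsection*{Outline of the results}
Given $t\in[0,1]$ and a cross-section $\Sigma$, let
\begin{equation}\label{Ht}
\mathcal H_t=g(H,H)\,\big(1+2\,t\,\theta^{-2}\,|\hat\chi|_g^2\big).
\end{equation}
This function does not change when $L$ is rescaled. Note that $\mathcal H_0$ is the spacetime mean curvature and that $\mathcal H_1=2\,g(H,H)\,\theta^{-2}\,|\chi|_g^2$. The following proposition supplies the surfaces that we study.

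\begin{prop}\label{existence}
There are $\lambda_0>1$, $\epsilon>0$, and cross-sections $\Sigma_t(\lambda)$, $\lambda>\lambda_0$, that foliate a neighborhood of infinity in $\N$ and have the following property. $\Sigma_t(\lambda)$ is the only cross-section $\{r=\lambda\,e^v\}$ with $\mathcal H_t=4\,\lambda^{-2}$ and $\|v\|_{W^{2,4}(S^2)}<\epsilon$.
\end{prop}

Following \cite{HuiskenYau}, we define the geometric center of mass by
\begin{equation}\label{geo C}
C_t=\lim_{\lambda\to\infty}|\Sigma_t(\lambda)|^{-1}\int_{\Sigma_t(\lambda)}r\,x\dmu .
\end{equation}
The barycenter in \eqref{geo C} corresponds to the spatial part of the vector $\mathbf Z$ in \cite[\S2.3]{KW1}.

The leaves also carry an angular momentum. There is an orientation-preserving conformal diffeomorphism $y:\Sigma_t(\lambda)\to S^2$ with $\int_{\Sigma_t(\lambda)}y\dmu=0$, and it is unique up to a rotation; see \cite{Hersch,DouadyEarle}. We choose the rotation such that $y\to x$ as $\lambda\to\infty$, which is possible by Lemma \ref{conformal map}, and define
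\begin{equation}\label{geo J}
J_t=\lim_{\lambda\to\infty}\frac{|\Sigma_t(\lambda)|}{32\,\pi^2}\int_{\Sigma_t(\lambda)}y\;\dd\zeta .
\end{equation}
The two-form $\dd\zeta$ is the curvature of the normal bundle of the leaf. Related integrals over other families of spheres have been used by A.~Rizzi \cite{Rizzi} and by S.~Klainerman and J.~Szeftel \cite{KS}. Neither isometric embeddings nor the potentials \eqref{potentials} enter into \eqref{geo C} and \eqref{geo J}.

We compute both limits.

\begin{thm}\label{com thm}
Suppose that the limit \eqref{ham C} exists and that
\begin{equation}\label{dipole}
\lim_{r\to\infty}r^2\int_{S_r}x\,G(L,L+\uL)\dmu=0 .
\end{equation}
Then $C_t$ exists for every $t\in[0,1]$ and
\begin{equation}\label{com formula}
C_t=C_{CWY}+\frac1{8\,\pi\,m}\IS x\,\Big[12\,\psi^2-4\,|\nabla\psi|^2-\frac1{16}\,\ua^2+\frac{1-t}{8}\,|\sigma|^2\Big]\dm .
\end{equation}
\end{thm}

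\begin{thm}\label{am thm}
Suppose that the limit \eqref{ham J} exists. Then $J_t$ exists for every $t\in[0,1]$ and
\begin{equation}\label{am formula}
J_t^\ell=J_{CWY}^\ell+\frac1{8\,\pi}\IS\psi\,X^\ell\ua\dm .
\end{equation}
\end{thm}

By Lemma \ref{convergence}, the hypotheses of both theorems hold in vacuum and, more generally, if
\begin{equation}\label{matter decay}
|G(L,L)|+|G(L,\uL)|+r^{-1}\,|G(L,\cdot\,)|=O(r^{-4-\delta})
\end{equation}
for some $\delta>0$, where $G(L,\cdot\,)$ is regarded as a one-form on $S^2$. Taking $\sigma=0$ and $M=m$, we obtain the following answer to the question of Kr\"oncke and Wolff.

\begin{coro}\label{kw coro}
Let $\N$ be as in Theorem \ref{kw thm} and suppose that \eqref{matter decay} holds. The barycenters of the leaves converge to the Hamiltonian center of mass $C$. Moreover, $J_0=J$.
\end{coro}

The conclusion about the barycenters fails for $\delta=0$.

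\begin{thm}\label{divergence thm}
There is a light cone as in Theorem \ref{kw thm} that satisfies \eqref{matter decay} with $\delta=0$ and $G(L,Z)\geq0$ for all future-directed causal vectors $Z$, such that $C=0$ and the limit \eqref{geo C} does not exist.
\end{thm}

We now turn to supertranslations. Consider a vacuum spacetime in Bondi-Sachs coordinates with retarded time $u$. Given $f\in C^\infty(S^2)$, let $\N_f$ be the light cone that meets null infinity in the cut $u=f$. The constant part of $f$ and its projection to the first spherical harmonics correspond to time and space translations. The remaining part is a pure supertranslation.

\begin{thm}\label{invariance thm}
Suppose that $\N_0$ has $P=0$ and $m>0$ and that the news $\partial_u\sigma$ vanishes for all $u$ in an interval that contains $0$ and the values of $f$. Then
\[
C_1(\N_f)=C_1(\N_0)+\frac3{4\,\pi}\IS x\,f\dm\qquad\text{and}\qquad J_1(\N_f)=J_1(\N_0).
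\]
\end{thm}

Thus, $C_1$ moves like a point under translations, and neither $C_1$ nor $J_1$ is affected by pure supertranslations. The shear term in \eqref{Ht} is indispensable for this. In particular, the foliation by spheres of constant spacetime mean curvature can put the center of a Schwarzschild black hole anywhere.

\begin{thm}\label{anomaly thm}
Let $t\in[0,1)$ and $p\in\mathbb R^3$. In the Schwarzschild spacetime of mass $m>0$, there is a pure supertranslation $\N_f$ of a standard light cone with
\[
C=C_{CWY}=C_1=0\qquad\text{and}\qquad C_t=p .
\]
\end{thm}

\begin{rema}
If $\uc=0$, then $J_1=J_{CWY}$. If, in addition, $M$ is even, then $C_1=C_{CWY}$. In these cases, \eqref{geo C} and \eqref{geo J} give a Huisken-Yau type description of the Chen-Wang-Yau charges, which may well differ from $C$ and $J$. We do not claim that $C_1=C_{CWY}$ in general. The integral in \eqref{com formula} is not zero if, for example, $\sigma=0$ and $\psi=P_2(x^3)+P_3(x^3)$, where $P_k$ are the Legendre polynomials.
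\end{rema}

\subsection*{Outline of the paper}
We adapt the method that M.~Eichmair and T.~Koerber \cite{EK} have developed for the center of mass of large area-constrained Willmore spheres. They expand the reduced equation of a Lyapunov-Schmidt reduction one order beyond its leading term. Part of the new term is identified with a Hamiltonian flux integral by integration by parts, and the other part reflects the distribution of energy.

On a light cone, the approximate kernel consists of Lorentz boosts rather than translations. We obtain the reduced equation from the identity of J.~Kazdan and F.~Warner \cite{KazdanWarner}. To leading order, it only says that the leaves are at rest with respect to the Bondi momentum. A boost with velocity $\lambda^{-1}\,\xi$ displaces the barycenter of a sphere of radius $\lambda$ by $\xi$, so the center of mass appears at the next order. We carry out this expansion in Section \ref{ls section}.

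A feature not present in \cite{EK} is that the terms quadratic in $\sigma$ and $M$ are as large as the Hamiltonian term. We evaluate them in Sections \ref{com section} and \ref{am section}. They combine to the corrections in \eqref{cwy C} and \eqref{cwy J}, to terms that do not involve $c$, and to one local term $|\sigma|^2$. The latter is cancelled by the choice $t=1$ in \eqref{Ht}. Theorems \ref{invariance thm} and \ref{anomaly thm} then follow in Section \ref{invariance section} from the known transformation law of the Hamiltonian charges. The oscillating example in Theorem \ref{divergence thm} is modeled on those in \cite{EK} and in the work of C.~Cederbaum and C.~Nerz \cite{CN}.

From now on, we fix $\ell$ and write
\[
z=x^\ell,\qquad X=X^\ell,\qquad\Omega=\Omega^\ell,\qquad Bv=z\,v+Xv,\qquad q(v,w)=\IS z\,(3\,v\,w-\nabla v\cdot\nabla w)\dm .
\]

\section{Proof of Proposition \ref{existence}}\label{ls section}

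Let $\Lambda_1$ be the space of first spherical harmonics and $\Pi$ the $L^2$-orthogonal projection onto its complement. Let $V=\frac14\,r^2\,g(H,H)$ be computed for $S_r$. By \eqref{af},
\begin{equation}\label{V2}
V=1-2\,r^{-1}\,\hat M+r^{-2}\,V_2\qquad\text{where}\qquad \hat M=M-\tfrac14\,\dv Y\quad\text{and}\quad V_2=O_1(1).
\end{equation}
Since $\sigma$ is traceless and $P=0$, we have
\begin{equation}\label{moments}
\IS\hat M\dm=4\,\pi\,m\qquad\text{and}\qquad\IS z\,\hat M\dm=0 .
\end{equation}
The value of $\Xi=2\,\theta^{-2}\,|\hat\chi|^2_g$ at a point of $\N$ is the same for all cross-sections through that point. There holds
\begin{equation}\label{Xi}
\Xi=\tfrac18\,r^2\,|\partial_rh|_h^2=\tfrac18\,r^{-2}\,|\sigma|^2+O_1(r^{-3}).
\end{equation}

By Lemma \ref{graph lemma}, the cross-section $\{r=\lambda\,e^v\}$ satisfies $\mathcal H_t=4\,\lambda^{-2}$ if and only if
\begin{equation}\label{pde}
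\begin{aligned}
-\Delta v+1-e^{2v}&=\dv\big((h^{-1}-\bar\gamma^{-1})\,\dd v\big)+1-V\\
&\qquad+r\,\kappa\,|\dd v|_h^2+2\,h^{-1}(\zeta,\dd v)-\frac{t\,\Xi}{1+t\,\Xi}\,e^{2v},
\end{aligned}
\end{equation}
where all coefficients are evaluated at $r=\lambda\,e^v$. Using \eqref{af}, we write the right-hand side as $\lambda^{-1}\,F(v)+\lambda^{-2}\,F_\lambda(v)$ with
\[
F(v)=-\dv(e^{-v}\,\sigma\,\nabla v)+2\,\hat M\,e^{-v}+e^{-v}\,Y\cdot\nabla v=\sigma\cdot\nabla^2e^{-v}+2\,\hat M\,e^{-v}.
\]
Each term of $F_\lambda(v)$ is the product of a power of $e^v$, a coefficient of class $O_1(1)$ evaluated at $r=\lambda\,e^v$, and one of $1$, $\nabla v$, $\nabla v\otimes\nabla v$, $\nabla^2v$. Recall that $W^{2,4}(S^2)\subset C^1(S^2)$. It follows that $F_\lambda$ is a smooth map from the unit ball of $W^{2,4}$ to $L^4$ and that $F_\lambda$, its differential, and $\lambda\,\partial_\lambda F_\lambda$ are bounded uniformly for large $\lambda$. By \eqref{V2} and \eqref{Xi},
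\begin{equation}\label{F0}
F_\lambda(0)=-V_2(\lambda,\cdot\,)-\frac t8\,|\sigma|^2+O(\lambda^{-1}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{existence}]
Let $E(v)=-\Delta v+1-e^{2v}-\lambda^{-1}\,F(v)-\lambda^{-2}\,F_\lambda(v)$ and consider the map with values in $\Pi L^4\times\mathbb R^3$ given by
\[
\Psi_\lambda(v)=\bigg(\Pi E(v),\ \Big(\IS\big[F(v)+\lambda^{-1}\,F_\lambda(v)\big]\,(x^\ell-X^\ell v)\dm\Big)_{\ell=1}^3\bigg).
\]
The first component is the equation modulo the cokernel. The second component is the reduced equation. By the Kazdan-Warner identity \eqref{id kw}, its entries are equal to
\[
-\lambda\IS E(v)\,(x^\ell-X^\ell v)\dm .
\]
If $|\nabla v|$ is small, then $0$ is the only element of $\Lambda_1$ that is orthogonal to all three functions $x^\ell-X^\ell v$. For such $v$, the equation $\Psi_\lambda(v)=0$ is therefore equivalent to \eqref{pde}.

We solve for both components at once. Write $\Psi_\lambda=\Psi+\lambda^{-1}\,\Theta_\lambda$ where
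\begin{align*}
\Psi(v)&=\Big(\Pi(-\Delta v+1-e^{2v}),\ \IS F(v)\,(z-Xv)\dm\Big),\\
\Theta_\lambda(v)&=\Big(-\Pi\big(F(v)+\lambda^{-1}\,F_\lambda(v)\big),\ \IS F_\lambda(v)\,(z-Xv)\dm\Big).
\end{align*}
The map $\Psi$ is smooth and independent of $\lambda$. The map $\Theta_\lambda$, its differential, and $\lambda\,\partial_\lambda\Theta_\lambda$ are uniformly bounded. By \eqref{moments}, $\Psi(0)=0$. The differential of $\Psi$ at $0$ is
\begin{equation}\label{linearization}
\Psi'\varphi=\Big(-\D\varphi,\ -\IS\big[z\,\sigma\cdot\nabla^2\varphi+2\,\hat M\,B\varphi\big]\dm\Big).
\end{equation}
If $\varphi=\xi\cdot x$ with $\xi\in\mathbb R^3$, then $\D\varphi=0$, $\sigma\cdot\nabla^2\varphi=0$, and $B\varphi=\xi^\ell$. Consequently,
\begin{equation}\label{kernel}
\Psi'(\xi\cdot x)=(0,-8\,\pi\,m\,\xi).
\end{equation}
Since $\D:\Pi W^{2,4}\to\Pi L^4$ is invertible and $m\neq0$, we conclude that $\Psi'$ is invertible.

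It follows that there is $\epsilon>0$ such that, for all large $\lambda$, the map $v\mapsto v-(\Psi')^{-1}\,\Psi_\lambda(v)$ is a contraction of the closed ball of radius $\epsilon$ with Lipschitz constant at most $1/2$. Its fixed point $v_\lambda$ satisfies $\|v_\lambda\|_{W^{2,4}}=O(\lambda^{-1})$ and is smooth by elliptic regularity. By the implicit function theorem, $v_\lambda$ depends smoothly on $\lambda$ and $\|\partial_\lambda v_\lambda\|_{W^{2,4}}=O(\lambda^{-2})$. Hence, $\partial_\lambda(\lambda\,e^{v_\lambda})=1+O(\lambda^{-1})$, and the cross-sections $\Sigma_t(\lambda)=\{r=\lambda\,e^{v_\lambda}\}$ form a foliation.
\end{proof}

We now locate the leaves to within $O(\lambda^{-1})$. Let $\omega_\lambda=\lambda\,e^{v_\lambda}$ and
\begin{equation}\label{eta}
\eta=2\,\psi-\tfrac14\,\Delta c .
\end{equation}
By \eqref{potentials} and \eqref{div E},
\begin{equation}\label{Y}
Y=\tfrac12\,(\nabla\D c+*\nabla\ua),\qquad\text{so that}\qquad \D\eta=2\,(\hat M-m).
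\end{equation}

\begin{lem}\label{leaf expansion}
Define $\xi(\lambda)\in\mathbb R^3$ by
\begin{equation}\label{xi}
8\,\pi\,m\,\xi^\ell(\lambda)=\IS z\,\Big[\sigma\cdot\nabla^2\eta-V_2(\lambda,\cdot\,)-\frac t8\,|\sigma|^2\Big]\dm+q(\eta,\eta)
\end{equation}
and let $\varphi_\lambda=-m-\eta+\xi(\lambda)\cdot x$. Then $\xi(\lambda)=O(1)$, $\omega_\lambda=\lambda+\varphi_\lambda+O(\lambda^{-1})$ in $W^{2,4}$, and
\begin{equation}\label{barycenter}
|\Sigma_t(\lambda)|^{-1}\int_{\Sigma_t(\lambda)}r\,x\dmu=\xi(\lambda)+O(\lambda^{-1}).
\end{equation}
\end{lem}
\begin{proof}
As $V_2$ is bounded, so is $\xi(\lambda)$. Expanding $\Psi_\lambda(v_\lambda)=0$ and using $v_\lambda=O(\lambda^{-1})$, we find
\[
\Psi'(\lambda\,v_\lambda)=-\Theta_\lambda(0)+O(\lambda^{-1})=\Big(2\,\hat M,\ -\IS z\,F_\lambda(0)\dm\Big)+O(\lambda^{-1}).
\]
We claim that $\varphi_\lambda$ satisfies the same equation. By \eqref{Y}, $-\D\varphi_\lambda=2\,\hat M$. Next, $\IS B\eta\dm=3\IS z\,\eta\dm=0$. Using \eqref{Y} and \eqref{id q}, we obtain
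\[
2\IS\hat M\,B\eta\dm=\IS\D\eta\,B\eta\dm=q(\eta,\eta).
\]
By \eqref{moments}, the constant $-m$ does not contribute to the second component of \eqref{linearization}. In view of \eqref{kernel}, the second component of $\Psi'\varphi_\lambda$ is therefore
\[
\IS z\,\sigma\cdot\nabla^2\eta\dm+q(\eta,\eta)-8\,\pi\,m\,\xi^\ell(\lambda).
\]
The claim follows from \eqref{xi} and \eqref{F0}. Since $\Psi'$ is invertible, $\lambda\,v_\lambda=\varphi_\lambda+O(\lambda^{-1})$. This gives the expansion of $\omega_\lambda$.

Finally, $\dd\mu=\omega_\lambda^2\,\dd\bar\mu$. Thus, $|\Sigma_t(\lambda)|=4\,\pi\,\lambda^2+O(\lambda)$ and
\[
\int_{\Sigma_t(\lambda)}r\,z\dmu=3\,\lambda^2\IS z\,\varphi_\lambda\dm+O(\lambda)=4\,\pi\,\lambda^2\,\xi^\ell(\lambda)+O(\lambda).\qedhere
\]
\end{proof}

\begin{rema}\label{kw remark}
The affine parameter in \cite[Definition 2.10]{KW1} differs from $r$ by $O_3(r^{-1})$. The formulas for a change of foliation in \cite[Proposition 1]{MarsSoria} then show that \eqref{af} holds with $\sigma=0$ and $M=m$. After rescaling, the leaves constructed in \cite{KW1} approach the coordinate spheres in $C^2$. By the uniqueness statement in Proposition \ref{existence}, they are the spheres $\Sigma_0(\lambda)$.
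\end{rema}

\section{Proof of Theorem \ref{com thm} and Theorem \ref{divergence thm}}\label{com section}

We first relate the term $V_2$ in \eqref{xi} to the Hamiltonian flux integral. Let
\[
\mathcal C(r)=\int_{S_r}\zeta(X)\dmu+\frac18\IS z\,|\sigma|^2\dm\qquad\text{and}\qquad\mathcal T(r)=\frac12\,r^2\int_{S_r}z\,G(L,L+\uL)\dmu .
\]

\begin{lem}\label{V2 lemma}
There holds, as $\lambda\to\infty$,
\[
-\IS z\,V_2(\lambda,\cdot\,)\dm=\lambda\int_\lambda^\infty r^{-2}\,[\mathcal C(r)-\mathcal T(r)]\,\dd r+\IS z\,\Big[\frac14\,\sigma\cdot\nabla Y-\frac18\,|\sigma|^2\Big]\dm+O(\lambda^{-1}).
\]
\end{lem}
\begin{proof}
By \eqref{V2} and \eqref{moments},
\[
b(r)=\IS z\,r\,V\dm=r^{-1}\IS z\,V_2\dm .
\]
We multiply the constraint equation \eqref{cross focusing} by $r^2\,z$ and integrate over $S^2$. Using Lemma \ref{gauss lemma}, \eqref{raychaudhuri}, and \eqref{af}, we have, with errors of size $O(r^{-1})$,
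\begin{align*}
r^2\IS z\,K_h\dm&=\IS\Big[\frac14\,\sigma(X,Y)+\frac18\,z\,|\sigma|^2\Big]\dm,\\
-r^3\IS z\,\kappa\,V\dm&=-\frac18\IS z\,|\sigma|^2\dm-\frac12\,r^2\int_{S_r}z\,G(L,L)\dmu,\\
-r^2\IS z\,\dv(h^{-1}\zeta)\dm&=\int_{S_r}\zeta(X)\dmu-\frac12\IS\sigma(X,Y)\dm,\\
-r^2\IS z\,|\zeta|_h^2\dm&=-\frac14\IS z\,|Y|^2\dm .
\end{align*}
Moreover, $\dv(z\,\sigma\,Y)=\sigma(X,Y)+z\,|Y|^2+z\,\sigma\cdot\nabla Y$ has integral zero. It follows that
\[
r^2\,b'(r)=\mathcal C(r)-\mathcal T(r)+\IS z\,\Big[\frac14\,\sigma\cdot\nabla Y-\frac18\,|\sigma|^2\Big]\dm+O(r^{-1}).
\]
Since $b(r)\to0$, we have $-\lambda\,b(\lambda)=\lambda\int_\lambda^\infty b'(r)\,\dd r$. The assertion follows.
\end{proof}

The next lemma accounts for the appearance of the Chen-Wang-Yau correction.

\begin{lem}\label{quadratic lemma}
There holds
\begin{align*}
&\IS z\,\sigma\cdot\Big[\nabla^2\eta+\frac14\,\nabla Y-\frac14\,\sigma\Big]\dm+q(\eta,\eta)\\
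&\qquad=\IS\Big[M\,(Bc-2\,\Omega\uc)-\frac1{16}\,z\,(|\nabla\ua|^2+\ua^2)\Big]\dm+4\,q(\psi,\psi).
\end{align*}
\end{lem}
\begin{proof}
By \eqref{Y}, the traceless symmetric part of $\nabla Y$ is $\frac12\,(\E\D c+*\E\D\uc)$. Using \eqref{potentials} and \eqref{eta}, we see that the left-hand side equals
\begin{align*}
&\IS z\,(\E c+*\E\uc)\cdot\Big[2\,\E\psi-\frac18\,\E\Delta c+\frac18\,{*\E\Delta\uc}\Big]\dm\\
&\qquad+4\,q(\psi,\psi)-q(\psi,\Delta c)+\frac1{16}\,q(\Delta c,\Delta c).
\end{align*}
We sort the terms and apply Lemma \ref{sphere lemma}.

By \eqref{id EE}, \eqref{id EB}, and \eqref{id B}, the terms that are linear in $\psi$ add up to
\[
\IS\big[z\,\D\psi\,\D c-2\,\D\psi\,\Omega\uc\big]\dm-q(\psi,\Delta c)=\IS\D\psi\,(Bc-2\,\Omega\uc)\dm .
\]
Here, $\D\psi=M-m$ may be replaced by $M$ because $Bc$ and $\Omega\uc$ have integral zero.

By \eqref{id EE}, \eqref{id B}, and \eqref{id invariant}, the terms that are quadratic in $c$ add up to
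\[
-\frac1{16}\,\Big[\IS z\,\D\Delta c\,\D c\dm-q(\Delta c,\Delta c)\Big]=-\frac1{16}\IS\D\Delta c\,Bc\dm=0 .
\]

By \eqref{id EB}, the terms that involve both $c$ and $\uc$ add up to
\[
\frac18\IS\big[\D\Delta c\,\Omega\uc-\D c\,\Omega\Delta\uc\big]\dm .
\]
This integral vanishes since $\Omega$ commutes with $\Delta$.

Finally, $*$ is an isometry. By \eqref{id EE}, the term that is quadratic in $\uc$ is
\[
\frac1{16}\IS z\,\ua\,\Delta\ua\dm=-\frac1{16}\IS z\,(|\nabla\ua|^2+\ua^2)\dm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{com thm}]
We insert Lemma \ref{V2 lemma} into \eqref{xi} and write $-\frac18-\frac t8=-\frac14+\frac{1-t}8$. By Lemma \ref{quadratic lemma},
\begin{align*}
8\,\pi\,m\,\xi^\ell(\lambda)&=\lambda\int_\lambda^\infty r^{-2}\,[\mathcal C(r)-\mathcal T(r)]\,\dd r+\IS\Big[M\,(Bc-2\,\Omega\uc)-\frac1{16}\,z\,|\nabla\ua|^2\Big]\dm\\
&\qquad+4\,q(\psi,\psi)+\IS z\,\Big[\frac{1-t}8\,|\sigma|^2-\frac1{16}\,\ua^2\Big]\dm+O(\lambda^{-1}).
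\end{align*}
By assumption, $\mathcal C(r)\to8\,\pi\,m\,C^\ell$ and $\mathcal T(r)\to0$. The first term on the right-hand side thus converges to $8\,\pi\,m\,C^\ell$. We conclude using \eqref{barycenter} and \eqref{cwy C}.
\end{proof}

Corollary \ref{kw coro} follows from Theorem \ref{com thm}, Theorem \ref{am thm}, Lemma \ref{convergence}, and Remark \ref{kw remark}.

\begin{proof}[Proof of Theorem \ref{divergence thm}]
Let $V_2=3+\sin(\log r)\,x^3$ and consider, for large $r$, the metric
\[
g=-\big(1-2\,m\,r^{-1}+r^{-2}\,V_2\big)\,\dd u^2-2\,\dd u\,\dd r+r^2\,\bar\gamma .
\]
Let $\N=\{u=0\}$. The metric $g$ differs from the Schwarzschild metric by a stationary tensor of size $O(r^{-2})$ that gains a power of $r^{-1}$ with each derivative. By \eqref{bs quantities}, $h=\bar\gamma$, $\zeta=0$, $\kappa=0$, and $V=1-2\,m\,r^{-1}+r^{-2}\,V_2$. In particular, $\N$ is asymptotically Schwarzschildean and $C=0$. The constraint equations \eqref{raychaudhuri}, \eqref{torsion equation}, and \eqref{cross focusing} show that $G(L,\cdot\,)$ vanishes on $T\N$ and that
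\[
G(L,\uL)=2\,r^{-4}\,(V_2-r\,\partial_rV_2)\geq2\,(3-\sqrt2)\,r^{-4}.
\]
The assertions about $G$ follow. Since $\sigma=0$ and $\eta=0$, \eqref{xi} gives
\[
\xi(\lambda)=-\frac{\sin(\log\lambda)}{6\,m}\,e_3 .
\]
By \eqref{barycenter}, the barycenters do not converge.
\end{proof}

\section{Proof of Theorem \ref{am thm}}\label{am section}

Let $\tilde c=c-2\,\xi(\lambda)\cdot x$ and $Z=\frac12\,(\nabla\tilde c+*\nabla\uc)$. Both are bounded in every $C^k$, uniformly in $\lambda$. Note that
\begin{equation}\label{c tilde}
\varphi_\lambda=-m-2\,\psi+\tfrac14\,\Delta\tilde c,\qquad\D\tilde c=\D c,\qquad Zz=\tfrac12\,(X\tilde c-\Omega\uc).
\end{equation}
We use $x$ to identify $\Sigma_t(\lambda)$ with $S^2$.

\begin{lem}\label{conformal map}
The map $y$ can be chosen such that $y^\ell=z+\lambda^{-1}\,Zz+O(\lambda^{-2})$ in $W^{1,4}(S^2)$.
\end{lem}
\begin{proof}
Let $\Phi$ be the flow of $Z$ at time $\lambda^{-1}$. The traceless part of $\mathcal L_Z\bar\gamma$ is $\sigma$. By \eqref{af} and Lemma \ref{leaf expansion}, the metric of $\Sigma_t(\lambda)$ is conformal to $\bar\gamma+\lambda^{-1}\,\sigma+O(\lambda^{-2})$. Consequently, the Beltrami coefficient of $\Phi:\Sigma_t(\lambda)\to S^2$ is $O(\lambda^{-2})$ in $L^\infty$. By the dependence of normalized solutions of the Beltrami equation on the coefficient \cite{AhlforsBers}, there is a conformal diffeomorphism $y_0:\Sigma_t(\lambda)\to S^2$ with $y_0=\Phi+O(\lambda^{-2})$ in $W^{1,4}$.

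By \eqref{c tilde},
\[
\IS Zz\dm=\IS z\,\tilde c\dm=-2\IS z\,\varphi_\lambda\dm .
\]
Since $\dd\mu=\lambda^2\,(1+2\,\lambda^{-1}\,\varphi_\lambda+O(\lambda^{-2}))\,\dd\bar\mu$, it follows that the mean value of $y_0$ on $\Sigma_t(\lambda)$ is $O(\lambda^{-2})$. Composing $y_0$ with the flow of $\nabla(e\cdot x)$, where $e\in\mathbb R^3$, changes this mean value at the rate $\frac23\,e+o(1)\,|e|$. By the inverse function theorem, the mean value can be made zero by a M\"obius transformation at distance $O(\lambda^{-2})$ from the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{am thm}]
By \eqref{graph zeta}, \eqref{af}, and Lemma \ref{leaf expansion}, the connection form of $\Sigma_t(\lambda)$ differs by an exact form from
\[
\tau=\zeta|_{r=\lambda}+\tfrac12\,\lambda^{-2}\,\big[\sigma(\nabla\varphi_\lambda,\cdot\,)-\varphi_\lambda\,Y\big]+O(\lambda^{-3}).
\]
In particular, $\tau=\frac12\,\lambda^{-1}\,Y+O(\lambda^{-2})$. By Stokes' theorem,
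\[
\int_{\Sigma_t(\lambda)}y^\ell\,\dd\zeta=\IS\tau\cdot*\nabla y^\ell\dm .
\]
Since $\Omega$ is a Killing field, $\IS\sigma(\nabla v,\Omega)\dm=-\IS v\,Y\cdot\Omega\dm$ for every function $v$. In particular, $\IS Y\cdot\Omega\dm=0$. By \eqref{Y},
\[
Y\cdot\Omega=\tfrac12\,(\Omega\D c+X\ua)\qquad\text{and}\qquad\IS Y\cdot*\nabla v\dm=-\frac12\IS v\,\Delta\ua\dm .
\]
Using Lemma \ref{conformal map}, we obtain
\[
\lambda^2\int_{\Sigma_t(\lambda)}y^\ell\,\dd\zeta=\int_{S_\lambda}\zeta(\Omega)\dmu-\IS\varphi_\lambda\,Y\cdot\Omega\dm-\frac14\IS Zz\,\Delta\ua\dm+O(\lambda^{-1}).
\]
By \eqref{c tilde}, the second and the third term on the right-hand side add up to
\begin{align*}
&\IS\psi\,(\Omega\D c+X\ua)\dm-\frac18\IS\big[\Delta\tilde c\,X\ua+\Delta\ua\,X\tilde c\big]\dm\\
&\qquad-\frac18\IS\Delta\tilde c\,\Omega\D\tilde c\dm+\frac18\IS\Omega\uc\,\Delta\D\uc\dm .
\end{align*}
The second integral vanishes by \eqref{id conformal}. The last two integrals vanish because $\Omega$ is skew-adjoint and commutes with $\Delta$. Moreover,
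\[
\IS\psi\,\Omega\D c\dm=\IS(M-m)\,\Omega c\dm=\IS M\,\Omega c\dm .
\]
Since $|\Sigma_t(\lambda)|=4\,\pi\,\lambda^2+O(\lambda)$, \eqref{am formula} follows from \eqref{ham J} and \eqref{cwy J}. Composing $y$ with rotations that converge to the identity does not affect the limit.
\end{proof}

\section{Proof of Theorem \ref{invariance thm} and Theorem \ref{anomaly thm}}\label{invariance section}

\begin{proof}[Proof of Theorem \ref{invariance thm}]
Write $f=f_0+p\cdot x+f_2$, where $f_0$ is constant, $p=\frac3{4\,\pi}\IS x\,f\dm$, and $f_2$ is orthogonal to the constants and to $\Lambda_1$. By Proposition \ref{bms}, the light cones $\N_0$ and $\N_f$ have the same $M$, $\psi$, and $\uc$, while $c$ is replaced by $c-2\,f_2$.

For $t=1$, the integrals in \eqref{com formula} and \eqref{am formula} depend only on $\psi$ and $\uc$. They are therefore the same for both light cones. By \eqref{cwy C}, \eqref{cwy J}, and Proposition \ref{bms},
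\begin{align*}
C_1^\ell(\N_f)-C_1^\ell(\N_0)&=\frac1{4\,\pi\,m}\IS M\,B(f-f_2)\dm,\\
J_1^\ell(\N_f)-J_1^\ell(\N_0)&=\frac1{4\,\pi}\IS M\,\Omega(f-f_2)\dm .
\end{align*}
We have $B(f-f_2)=f_0\,z+p^\ell$ and $\Omega(f-f_2)\in\Lambda_1$. Since $P=0$, the right-hand sides are $p^\ell$ and $0$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anomaly thm}]
The standard light cone $\N_0$ has $M=m$, $\sigma=0$, and $C=0$. Let $e\in S^2$, $s\geq0$, and
\[
f=s\,\big(P_2(e\cdot x)+P_3(e\cdot x)\big).
\]
By Proposition \ref{bms}, $\N_f$ has $M=m$, $c=-2\,f$, and $\uc=0$. Since $\IS Bf\dm=0$, we have $C=C_{CWY}=0$. By Theorem \ref{com thm} and \eqref{id EE},
\[
C_t=\frac{1-t}{16\,\pi\,m}\IS x\,|\E f|^2\dm=\frac{1-t}{32\,\pi\,m}\IS x\,(\D f)^2\dm .
\]
Note that $\D f=-s\,(4\,P_2+10\,P_3)$ and $\int_{-1}^1\varsigma\,P_2(\varsigma)\,P_3(\varsigma)\,\dd\varsigma=6/35$. We obtain
\[
C_t=\frac{6\,(1-t)\,s^2}{7\,m}\,e .
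\]
This vanishes for $t=1$. If $t<1$, every vector arises for suitable $s$ and $e$.
\end{proof}

\appendix

\section{The Hamiltonian center of mass and angular momentum}\label{hamiltonian appendix}

We use the conventions of \cite{CKWWY}. In Bondi-Sachs coordinates, a vacuum metric has the form
\[
g=-U\,\mathcal V\,\dd u^2-2\,U\,\dd u\,\dd r+r^2\,h_{AB}\,(\dd x^A+\mathcal W^A\,\dd u)\,(\dd x^B+\mathcal W^B\,\dd u)
\]
where $h=\bar\gamma+r^{-1}\,\sigma+O(r^{-2})$ has area element $\dd\bar\mu$, $\mathcal V=1-2\,M\,r^{-1}+O(r^{-2})$,
\begin{align*}
U&=1-\tfrac1{16}\,r^{-2}\,|\sigma|^2+O(r^{-3}),\\
\mathcal W&=\tfrac12\,r^{-2}\,Y+r^{-3}\,\big(\tfrac23\,N-\tfrac1{16}\,\nabla|\sigma|^2-\tfrac12\,\sigma\,Y\big)+O(r^{-4}).
\end{align*}
The one-form $N$ is the angular momentum aspect. As usual, these expansions may be differentiated. On a level set of $u$, we have $\uL=2\,U^{-1}\,(\partial_u-\mathcal W-\frac12\,\mathcal V\,\partial_r)$. The Koszul formula gives, whether or not $g$ is vacuum,
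\begin{equation}\label{bs quantities}
\kappa=\partial_r\log U,\qquad V=U^{-1}\,(\mathcal V+r\,\dv\mathcal W),\qquad\zeta=\tfrac12\,\dd\log U-\tfrac12\,U^{-1}\,r^2\,h(\partial_r\mathcal W,\cdot\,).
\end{equation}
It follows that \eqref{af} holds and that
\[
\zeta=\tfrac12\,r^{-1}\,Y+r^{-2}\,\big(N-\tfrac14\,\sigma\,Y-\tfrac18\,\nabla|\sigma|^2\big)+O(r^{-3}).
\]
Thus, \eqref{ham C} and \eqref{ham J} reduce to the classical expressions
\begin{align*}
8\,\pi\,m\,C^\ell&=\IS X\cdot\Big(N-\frac14\,\sigma\,Y-\frac1{16}\,\nabla|\sigma|^2\Big)\dm,\\
8\,\pi\,J^\ell&=\IS\Omega\cdot\Big(N-\frac14\,\sigma\,Y\Big)\dm .
\end{align*}

The light cone $\N_f$ is the level set $\{\tilde u=0\}$ of the Bondi-Sachs coordinates with $u=\tilde u+f$ and $\tilde x=x$ at null infinity. We quote the standard transformation law for the classical charges.

\begin{prop}[{\cite{CJK,FN,CKWWY}}]\label{bms}
Under the assumptions of Theorem \ref{invariance thm}, the light cone $\N_f$ has mass aspect $M$ and shear $\sigma-2\,\E f$, where $M$ and $\sigma$ are those of $\N_0$. Moreover,
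\[
C^\ell(\N_f)=C^\ell(\N_0)+\frac1{4\,\pi\,m}\IS M\,Bf\dm\qquad\text{and}\qquad J^\ell(\N_f)=J^\ell(\N_0)+\frac1{4\,\pi}\IS M\,\Omega f\dm .
\]
\end{prop}

For general asymptotically flat light cones, we have the following criterion.

\begin{lem}\label{convergence}
If \eqref{matter decay} holds, then the limits \eqref{ham C} and \eqref{ham J} exist and \eqref{dipole} holds.
\end{lem}
\begin{proof}
The last assertion is clear. By \eqref{torsion equation} and integration by parts, for every vector field $Z$ on $S^2$,
\[
\frac{\dd}{\dd r}\int_{S_r}\zeta(Z)\dmu=\int_{S_r}\Big[Z\kappa+\frac14\,\langle\partial_rh,\mathcal L_Zh\rangle_h+G(L,Z)\Big]\dmu .
\]
If $Z=\Omega$, the first term integrates to zero. The second term contributes
\[
-\frac1{4\,r}\IS\sigma\cdot\mathcal L_\Omega\sigma\dm+O(r^{-2})=O(r^{-2}).
\]
If $Z=X$, then $\mathcal L_Xh=\nabla_Xh-2\,z\,h$. As $\partial_rh$ is traceless with respect to $h$, the second term contributes $-\frac1{4\,r}\IS z\,|\sigma|^2\dm+O(r^{-2})$. By \eqref{raychaudhuri}, the first term contributes
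\[
2\int_{S_r}z\,\kappa\dmu=\frac1{4\,r}\IS z\,|\sigma|^2\dm+r\int_{S_r}z\,G(L,L)\dmu+O(r^{-2}).
\]
In both cases, the derivative is $O(r^{-2})+O(r^{-1-\delta})$ and hence integrable.
\end{proof}

\section{Some geometric identities}

Let $K_h$ be the Gauss curvature of $h$. Since $\theta=2/r$ and $\hat\chi=\frac12\,r^2\,\partial_rh$, the null constraint equations take the following form; see, e.g., \cite{Sauter} and \cite[Proposition 2]{MarsSoria}:
\begin{align}
\kappa&=\tfrac18\,r\,|\partial_rh|_h^2+\tfrac12\,r\,G(L,L),\label{raychaudhuri}\\
r^{-2}\,\partial_r(r^2\,\zeta)&=\dd\kappa-\tfrac12\,\dv_h\partial_rh+G(L,\cdot\,),\label{torsion equation}\\
\partial_r(r\,V)&=K_h-r\,\kappa\,V-\dv(h^{-1}\zeta)-|\zeta|_h^2-\tfrac12\,r^2\,G(L,\uL).\label{cross focusing}
\end{align}

\begin{lem}\label{graph lemma}
Let $\Sigma=\{r=\omega\}$ with $\omega=\lambda\,e^v$. There holds
\begin{align}
\tfrac14\,\omega^2\,g(H,H)(\Sigma)&=V-\dv(h^{-1}\,\dd v)-r\,\kappa\,|\dd v|_h^2-2\,h^{-1}(\zeta,\dd v),\label{graph H}\\
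\zeta(\Sigma)&=\zeta-\dd v-\tfrac12\,(\partial_rh)(h^{-1}\,\dd\omega,\cdot\,)+\kappa\,\dd\omega,\label{graph zeta}
\end{align}
where the coefficients are evaluated at $r=\omega$ before the divergence is taken.
\end{lem}
\begin{proof}
We use \cite[Proposition 1 and Corollary 2]{MarsSoria}. The formula for the connection form given there is \eqref{graph zeta}. In terms of the induced metric $\gamma=\omega^2\,h$, the expansion of $\Sigma$ in direction $\uL$ is
\[
\underline\theta(\Sigma)=\underline\theta+2\,\Delta_\gamma\omega-(\theta-2\,\kappa)\,|\dd\omega|_\gamma^2+4\,\gamma^{-1}(\zeta,\dd\omega).
\]
Since $h$ has area element $\dd\bar\mu$, we have $\omega\,\Delta_\gamma\omega=\dv(h^{-1}\,\dd v)+|\dd v|_h^2$. Now, \eqref{graph H} follows from $g(H,H)=-\theta\,\underline\theta$ and $\theta=2/\omega$.
\end{proof}

\begin{lem}\label{gauss lemma}
There holds, as $r\to\infty$,
\[
\IS z\,K_h\dm=r^{-2}\IS\Big[\frac14\,\sigma(X,Y)+\frac18\,z\,|\sigma|^2\Big]\dm+O(r^{-3}).
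\]
\end{lem}
\begin{proof}
Since $\partial_rh$ is traceless with respect to $h$, we have $\partial_rK_h=\frac12\,\dv_h\dv_h\partial_rh$. Thus,
\[
\frac{\dd}{\dd r}\IS z\,K_h\dm=\frac12\IS\langle\partial_rh,\nabla_h^2z+z\,h\rangle_h\dm .
\]
By \eqref{af}, $\partial_rh=-r^{-2}\,\sigma+O(r^{-3})$ and
\[
(\nabla_h^2z+z\,h)_{AB}=r^{-1}\,\Big[z\,\sigma_{AB}-\frac12\,(\nabla_A\sigma_{BD}+\nabla_B\sigma_{AD}-\nabla_D\sigma_{AB})\,X^D\Big]+O(r^{-2}).
\]
Integration by parts gives
\[
\IS\sigma^{AB}\,\nabla_A\sigma_{BD}\,X^D\dm=\IS\big[z\,|\sigma|^2-\sigma(X,Y)\big]\dm,\qquad\IS\sigma\cdot\nabla_X\sigma\dm=\IS z\,|\sigma|^2\dm .
\]
The derivative above therefore equals $-r^{-3}\IS[\frac12\,\sigma(X,Y)+\frac14\,z\,|\sigma|^2]\dm+O(r^{-4})$. Since $K_h\to1$, the assertion follows by integration from infinity.
\end{proof}

Finally, we collect identities on the round sphere. We have $\nabla^2z=-z\,\bar\gamma$, and $\Omega$ is a Killing field. Consequently, $\IS Xv\dm=2\IS z\,v\dm$,
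\begin{equation}\label{commutators}
\D(z\,v)=z\,\Delta v+2\,Xv,\qquad\Delta Xv=X\Delta v-2\,z\,\Delta v,\qquad\Delta Bv=X\D v-z\,\D v .
\end{equation}
Moreover, by the Ricci identity,
\begin{equation}\label{div E}
\dv\E v=\tfrac12\,\nabla\D v\qquad\text{and}\qquad\dv{*\E v}=\tfrac12\,{*\nabla\D v}.
\end{equation}

\begin{lem}\label{sphere lemma}
For all $v,\,w\in C^\infty(S^2)$, there holds
\begin{align}
\IS\big[\Delta v\,Xw+\Delta w\,Xv\big]\dm&=0,\label{id conformal}\\
\IS(-\Delta v+1-e^{2v})\,(z-Xv)\dm&=0,\label{id kw}\\
\IS\D v\,Bv\dm&=q(v,v),\label{id q}\\
\IS\D v\,Bw\dm&=\IS z\,\D v\,\D w\dm-q(v,\Delta w),\label{id B}\\
\IS\D\Delta v\,Bv\dm&=0,\label{id invariant}\\
\IS z\,\E v\cdot\E w\dm&=\frac12\IS z\,\D v\,\D w\dm,\label{id EE}\\
\IS z\,\E v\cdot*\E w\dm&=-\IS\D v\,\Omega w\dm.\label{id EB}
\end{align}
By approximation, \eqref{id kw} also holds for $v\in W^{2,4}(S^2)$.
\end{lem}
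\begin{proof}
For \eqref{id conformal}, we multiply the second identity in \eqref{commutators} by $w$ and integrate. In particular, $\IS\Delta v\,Xv\dm=0$. Since $\IS z\,\Delta v\dm=-\IS Xv\dm$ and $\IS e^{2v}\,Xv\dm=\IS z\,e^{2v}\dm$, we obtain \eqref{id kw}. Likewise, \eqref{id q} follows from
\[
\IS v\,Xv\dm=\IS z\,v^2\dm\qquad\text{and}\qquad\IS z\,v\,\Delta v\dm=-\IS z\,(|\nabla v|^2+v^2)\dm .
\]

Integration by parts gives $q(v,w)=\IS v\,(z\,\D w+Bw)\dm$. The right-hand side of \eqref{id B} is thus the integral of $v$ against
\[
\D(z\,\D w)-z\,\D\Delta w-B\Delta w=2\,X\D w-B\D w+2\,Bw=\D Bw,
\]
where we have used \eqref{commutators}. This proves \eqref{id B}. By \eqref{commutators}, the left-hand side of \eqref{id invariant} equals $\IS\D v\,(X\D v-z\,\D v)\dm=0$.

If $T$ is a traceless symmetric tensor, then $T\cdot\nabla^2z=0$, so that
\[
\IS z\,T\cdot\E v\dm=\IS v\,(z\,\dv\dv T+2\,X\cdot\dv T)\dm .
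\]
By \eqref{div E} and \eqref{commutators}, the bracket equals $\frac12\,\D(z\,\D w)$ if $T=\E w$ and $-\Omega\D w$ if $T=*\E w$. This proves \eqref{id EE} and \eqref{id EB}.
\end{proof}

\end{document}
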